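# A short proof of Tellini's high multiplicity theorem for a superlinear indefinite Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tellini proved that a superlinear Neumann problem whose weight has a single positive interval can have arbitrarily many positive solutions. His proof is a singular perturbation analysis of time maps. We replace it by one Sturm comparison and the intermediate value theorem. We then give a short proof of his global bifurcation theorem, without the geometric assumption made in the original argument.

## 1. Results

Let $p>1$, $\lambda<0$, $b,c>0$ and $0\le\alpha<1/2$. Consider

$$
-u''=\lambda u+a(t)u^p\ \text{ on }(0,1),\qquad u'(0)=u'(1)=0, \tag{1}
$$

where $a=b$ on $[\alpha,1-\alpha]$ and $a=-c$ elsewhere. A *solution* is positive, $C^1$, and $C^2$ away from the jumps of $a$. Put $\lambda_j=-(j\pi)^2/(p-1)$, and let $n\ge0$ be the integer with $\lambda\in[\lambda_{n+1},\lambda_n)$.

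The main result is the following, due to Tellini [T, Theorems 4.1 and 4.5].

**Theorem A.** *For $\alpha=0$, problem (1) has exactly $2n+1$ solutions. There is $\alpha^*>0$ such that for $0<\alpha<\alpha^*$ it has $2n+1$ distinct solutions which converge in $C^1[0,1]$, as $\alpha\to0$, to the $2n+1$ solutions for $\alpha=0$, one to each.*

Tellini also describes the "minimal bifurcation diagram" in $\alpha$, a configuration of curves that the solution set must contain [T, Theorem 5.1]. We prove this in the following precise form. Let $S\subset[0,1/2)\times C^1[0,1]$ be the set of pairs $(\alpha,u)$ solving (1). Call $u$ *symmetric* if it equals its mirror image $u(1-\cdot)$. Put $k=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$.

**Theorem B.** *$S$ is a disjoint union of relatively open and closed sets $S_1,\dots,S_{k+1}$, each containing exactly one component that meets $\{\alpha=0\}$. Moreover:*

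*(a) The symmetric solutions in $S_1$ form a curve $\Sigma_1\cong[0,\infty)$ starting at $\alpha=0$. Along it, $\alpha\to1/2$ and $u(\alpha)\to\infty$.*

*(b) For $2\le N\le k+1$, the set $S_N$ is compact, and its symmetric solutions form an arc $\Sigma_N$ with both ends on $\{\alpha=0\}$. The value $\gamma_N=\max_{\Sigma_N}\alpha$ is attained at a subcritical turning point, that is, at an interior strict local maximum of $\alpha$.*

*(c) For $1\le N\le m$, the set $S_N$ contains two arcs, mirror images of each other, from $\{\alpha=0\}$ to a common bifurcation point on $\Sigma_N$. Apart from this point, they are disjoint and consist of asymmetric solutions. The bifurcation values $\alpha=\beta_N$ satisfy $1/2>\beta_1>\dots>\beta_m>0$.*

*(d) There is at least one solution for every $\alpha<1/2$, and there are at least $4N-1$ for $\alpha<\beta_N$. If $n=2k\ge2$, there are at least $4k+1$ for $\alpha<\min\{\beta_k,\gamma_{k+1}\}$.*

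*(e) If $\lambda\ne\lambda_{n+1}$, there are exactly $2n+1$ solutions for all small $\alpha$.*

All four cases of [T, Theorem 5.1] follow, with its thresholds taken to be $\alpha_{2j+1}=\beta_{j+1}$ and $\alpha_{2k}=\gamma_{k+1}$.

### Previous work

The only earlier proof I know is Tellini's, which uses the method of [LTZ]. It constructs the phase-plane curves reached through the two outer intervals and studies their first two derivatives as $\alpha\to0$. It then introduces a family of time maps connecting these curves. The limit $\alpha\to0$ is singular for these maps, so the proof needs asymptotic expansions of a tangency point and of a singular integral. The uniqueness of the tangency is assumed in [T, Section 3], and is justified there only for small $\alpha$.

That proof also quotes the monotonicity of the period of $u''=u-u^p$. On this fact, see Schaaf [Sc] and Yagasaki [Y], the simplification by Benguria, Depassier and Loss [BDL], and the later proofs [NA, DGM].

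### What is new

We shoot across the whole interval at once, and then the limit $\alpha\to0$ is regular. At $\alpha=0$ the shooting function changes sign at every zero, even at the constant solution in the resonant case $\lambda=\lambda_{n+1}$. So none of the constructions above is needed. We also prove the monotonicity of the period in a few lines, using one explicit test function.

Section 2 is thus a complete proof of Theorem A from textbook ODE theory. Section 3 is needed only for Theorem B. It makes no tangency assumption, and it gives two things not in [T]: a complete description of the symmetric solutions, and the exact count (e), which is left open in [T, Remark 4.6].

The general techniques are classical. Sturm comparison for the derivative in the shooting parameter is used as in Kwong [K]. The test function was suggested by a change of variables for Liénard equations that I recall from Sabatini [Sab]. Separating branches by a nodal count is as in Rabinowitz [R]. Following branches in an analytic solution set goes back to Dancer [D], and Sampedro [Sam] recently used it for an indefinite Dirichlet problem.

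## 2. Proof of Theorem A

Put $L=\sqrt{-\lambda}$, $\delta=\alpha L$, $\kappa=c/b$ and $T_0=\pi/\sqrt{p-1}$. Multiply time by $L$ and divide $u$ by $(-\lambda/b)^{1/(p-1)}$. The problem becomes

$$
u''=\begin{cases}u-u^p&\text{on }(\delta,L-\delta),\\ u+\kappa u^p&\text{on }(0,\delta)\cup(L-\delta,L),\end{cases}
\qquad u'(0)=u'(L)=0, \tag{2}
$$

and the condition on $\lambda$ becomes $nT_0<L\le(n+1)T_0$. We use these variables from now on.

For $s>0$, let $U_s$ solve $U''=U-U_+^p$ with $U(0)=s$ and $U'(0)=0$. The energy

$$E(U,U')=U'^2-U^2+\tfrac{2}{p+1}U_+^{p+1}$$

is conserved. With $s_h=(\frac{p+1}2)^{1/(p-1)}$, its level sets give the usual phase portrait.

- If $s\ge s_h$, then $E\ge0$ and $U_s'<0$ for all $t>0$.
- If $s=1$, then $U_s\equiv1$.
- If $s\in(0,s_h)\setminus\{1\}$, then $E<0$ and $U_s$ is periodic with values in $(0,s_h)$. The zeros of $U_s'$ are simple, and they are the multiples of the half-period $T(s)$.

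The function $T$ is smooth by the implicit function theorem. It tends to $T_0$ as $s\to1$, by linearization. It tends to $\infty$ as $s\to0$ or $s\to s_h$, since the orbit then passes close to the equilibrium $(0,0)$.

**Lemma 1.** *$T'<0$ on $(0,1)$ and $T'>0$ on $(1,s_h)$.*

*Proof.* Write $U=U_s$ and $\varphi=\partial_sU_s$, so that $\varphi''=(1-pU^{p-1})\varphi$. The function $W=U'\varphi-U\varphi'$ satisfies $W'=(p-1)U^p\varphi$. Hence $W(0)=0<W'(0)$, and

$$\mathcal LW:=(U^{-p-1}W')'+(p-1)U^{-2}W=0 .$$

We compare $W$ with $g=U^{p/3}U'$. Put $x=U^{p-1}$ and $y=U'/U$, so that $x'=(p-1)xy$ and $y'=1-x-y^2$. Then

$$U^{-p-1}g'=U^{-2p/3}\bigl(1-x+\tfrac p3y^2\bigr),\qquad U^{-2}g=U^{-2p/3}xy,$$

and one differentiation gives

$$\mathcal Lg=-\tfrac29\,p(p+3)\,U^{-2p/3}y^3 .$$

Since $g$ and $y$ have the same constant sign on $(0,T)$, we have $\mathcal L|g|<0$ there. If $W$ had a first zero $t_0\in(0,T]$, integration by parts would give

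$$0<\int_0^{t_0}\bigl(|g|\,\mathcal LW-W\mathcal L|g|\bigr)\,dt=\bigl(U^{-p-1}|g|\,W'\bigr)(t_0)\le0 .$$

So $W(T)>0$, that is, $\varphi'(T)<0$. Differentiating $U_s'(T(s))=0$ gives $U''(T)\,T'(s)=-\varphi'(T)>0$. Finally, $U''(T)$ has the sign of $s-1$. ∎

**Lemma 2.** *The function $s\mapsto U_s'(L)$ has exactly $2n+1$ positive zeros,*

$$s_1^-<\dots<s_n^-<1<s_n^+<\dots<s_1^+,$$

*where $s_j^\pm\in(0,s_h)$ and $T(s_j^\pm)=L/j$. It is positive for small $s$ and changes sign at each zero.*

*Proof.* The function is negative for $s\ge s_h$ and vanishes at $s=1$. Elsewhere it has the sign of

$$(1-s)\,\sin\bigl(\pi L/T(s)\bigr).$$

By Lemma 1, $L/T$ maps each of $(0,1)$ and $(1,s_h)$ strictly monotonically onto $(0,L/T_0)$. The integers in this open interval are $1,\dots,n$. So the sine vanishes exactly at the points $s_j^\pm$, and changes sign at each of them. On both sides of $s=1$ and close to it, $L/T(s)\in(n,n+1)$. There the sine has constant sign, while $1-s$ changes sign. ∎

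*Proof of Theorem A.* By Lemma 2, the solutions for $\alpha=0$ are the constant $1$ and the functions $u_j^\pm:=U_{s_j^\pm}$, $1\le j\le n$.

Let $\Phi_t$ and $\Psi_t$ be the local flows of $u''=u-u^p$ and $u''=u+\kappa u^p$ in the half-plane $\{(u,u'):u>0\}$. Define

$$F(\alpha,s)=\text{the second component of }\ \Psi_{\delta}\circ\Phi_{L-2\delta}\circ\Psi_{\delta}\,(s,0),\qquad \delta=\alpha L .$$

Then $F$ is continuous on an open subset of $\mathbb R^2$ containing $\{0\}\times(0,s_h)$, and $F(0,s)=U_s'(L)$. For $0\le\alpha<1/2$, the zeros of $F(\alpha,\cdot)$ are exactly the values $u(0)$ of the solutions of (2).

Surround the $2n+1$ zeros of $F(0,\cdot)$ by disjoint compact intervals in $(0,s_h)$. Let $s_*$ be one of these zeros, and let $\varepsilon>0$ be small. By Lemma 2 and continuity, for all small $\alpha$ the function $F(\alpha,\cdot)$ is defined on these intervals and

$$F(\alpha,s_*-\varepsilon)\,F(\alpha,s_*+\varepsilon)<0 .$$

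So $F(\alpha,\cdot)$ has a zero in each interval. Since $\varepsilon$ is arbitrary, a zero nearest to $s_*$ tends to $s_*$ as $\alpha\to0$. By continuity of the flows, the corresponding solution tends to $U_{s_*}$ in $C^1[0,L]$. ∎

## 3. Proof of Theorem B

Through $(\alpha,u)\mapsto(\alpha,u(0))$, the set $S$ is homeomorphic to $\{F=0,\ 0\le\alpha<1/2\}$. The function $F$ is real analytic, because both flows are. Besides the Jordan curve theorem, we use two standard facts.

**(C)** If $z$ is $C^1$ and piecewise $C^2$, $z''\ge qz$ with $q\ge0$ bounded, and $z(t_0),z'(t_0)\ge0$, then $z,z'\ge0$ for $t\ge t_0$. (Integrate twice and apply Gronwall's inequality to the negative part of $z$.)

**(G)** Suppose a real analytic function on an open subset of $\mathbb R^2$ vanishes on no nonempty open set. Then its zero set is a locally finite graph in which every vertex has even degree, possibly zero [Ło, Su].

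### 3.1. The number of peaks

Let $(\alpha,u)\in S$. On the outer intervals $u''>0$. So if $\alpha>0$, then $u'>0$ on $(0,\delta]$ and $u'<0$ on $[L-\delta,L)$. In all cases the maximum of $u$ is attained in $[\delta,L-\delta]$ and is at least $1$.

The *energy* of $u$ is the value of $E(u,u')$ on this middle interval. If it is negative, then $\max u<s_h$. Otherwise $u$ has only one local maximum.

**Lemma 3.** *For every $R$, the set $\{(\alpha,u)\in S:\max u\le R\}$ is compact.*

*Proof.* On this set $u''$ is bounded. So any sequence has a subsequence converging in $[0,1/2]\times C^1$ to a pair $(\alpha,u)$ that satisfies (2), with $u\ge0$ and $\max u\ge1$. Uniqueness for the Cauchy problem gives $u>0$. Also $\alpha\neq1/2$, because $u''>0$ on both halves of $(0,L)$ is incompatible with the boundary conditions. ∎

For nonconstant $u$, let $N(u)$ be the number of its local maximum points in $[0,L]$, endpoints included. Set $N(1)=k+1$. Since $u_j^\pm$ runs through $j$ half-periods,

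$$N(u_j^-)=\lceil j/2\rceil,\qquad N(u_j^+)=\lfloor j/2\rfloor+1. \tag{3}$$

For even $j$, both $u_j^\pm$ are symmetric. For odd $j$, they are mirror images of each other.

**Lemma 4.** *$N$ is locally constant on $S$, and $1\le N\le k+1$.*

*Proof.* A nonconstant solution $u$ has finitely many critical points, and $u''\ne0$ at each. A nearby solution $(\tilde\alpha,\tilde u)$ has critical points only near these. There $\tilde u''$ has the sign of $u''$, so the count is unchanged, with one exception to check: $\alpha=0<\tilde\alpha$, and $u$ has a maximum at an endpoint, say $0$. In that case, for a small fixed $\eta$, we have $\tilde u'>0$ on $(0,\tilde\delta]$, $\tilde u''<0$ on $(\tilde\delta,\eta]$, and $\tilde u'(\eta)<0$. So $\tilde u$ also has exactly one local maximum in $[0,\eta]$.

Now take a solution with $\alpha>0$ and negative energy. On the middle interval it follows a periodic orbit of half-period $T>T_0$, and $u'$ has exactly $2N-1$ zeros there. Hence

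$$(2N-2)\,T<L-2\delta<2N\,T .$$

The first inequality gives $2N-2<n+1$, so $N\le k+1$. With (3), this proves the bound on $N$.

Every solution close to $(0,1)$, other than $(0,1)$ itself, is of this kind, and for it $(L-2\delta)/T$ is close to $L/T_0>n$. The second inequality then gives $2N>n$, so $N=k+1$. ∎

Let $S_N$ be the set of solutions with $N(u)=N$. It is open and closed in $S$. For $N\ge2$ its elements have negative energy, so it is compact by Lemma 3.

### 3.2. Symmetric solutions

**Lemma 5.** *The map $(\alpha,u)\mapsto u(L/2)$ is a homeomorphism from the set of symmetric solutions onto*

$$K=\{\sigma>0:U_\sigma'(L/2)\le0\}.$$

*Moreover, $\alpha=0$ exactly when $U_\sigma'(L/2)=0$.*

*Proof.* We shoot from the midpoint and vary the switching time. Fix $\sigma>0$ and put $R=\max\{\sigma,s_h\}$, so that $U_\sigma\le R$. To avoid blow-up, use the increasing, globally Lipschitz function $f(w)=w+\kappa\min\{w_+,R\}^p$.

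For $0\le\tau\le L/2$, let $w_\tau$ be the $C^1$ function that follows $U_\sigma$ up to time $\tau$ and solves $w''=f(w)$ on $[\tau,L/2]$. Then $G(\tau)=w_\tau'(L/2)$ is continuous, with

$$G(0)>0,\qquad G(L/2)=U_\sigma'(L/2).$$

Suppose $G(\tau)=0$. Then $w_\tau>0$: at a first zero its slope would be negative, and it would stay negative because $w''=w$ from then on. So $w_\tau$ is convex and decreasing on $[\tau,L/2]$, and the truncation is inactive. Thus $u(t)=w_\tau(|t-L/2|)$ is a symmetric solution with $\delta=L/2-\tau$. Conversely, every symmetric solution with $u(L/2)=\sigma$ has $\max u\le R$, and so arises in this way.

Still assuming $G(\tau)=0$, let $\tau<\tau'\le L/2$ and $z=w_\tau-w_{\tau'}$. For $t>\tau$,

$$z''\ge f(w_\tau)-f(w_{\tau'})=qz,\qquad q\ge0,$$

with strict inequality just after $\tau$. By (C), $z\geq0$, and therefore $z'(L/2)>0$. That is, $G(\tau')<0$.

So $G$ has at most one zero, and it has one exactly when $G(L/2)\le0$. Our map is therefore a continuous bijection onto $K$, and $\alpha=0$ exactly when $G(L/2)=0$. The map is proper by Lemma 3 and the bound $\max u\le R$. Hence it is a homeomorphism. ∎

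Since $kT_0<L/2\le(k+1)T_0$, Lemma 2 applies with $(L/2,k)$ in place of $(L,n)$. So $K$ is a disjoint union of $k$ compact intervals and one closed half-line. Their $2k+1$ endpoints correspond to the symmetric solutions with $\alpha=0$.

By (3) and $N(1)=k+1$, on these endpoints $N$ takes the value $1$ once and each of the values $2,\dots,k+1$ twice. By Lemma 4, $N$ is constant on each interval. Hence the compact intervals give the arcs $\Sigma_2,\dots,\Sigma_{k+1}$, and the half-line gives $\Sigma_1$.

Let $\sigma\to\infty$. Then $\sigma^{-1}U_\sigma(\sigma^{-(p-1)/2}t)$ converges locally uniformly to the solution of $V''=-V_+^p$, $V(0)=1$, $V'(0)=0$, which changes sign. So the first zero of $U_\sigma$ tends to $0$. Since $U_\sigma>0$ on $[0,L/2-\delta]$, we get $\alpha\to1/2$ along $\Sigma_1$.

Also, the energy $E(\sigma,0)$ tends to $\infty$, while $0\le u'(\delta)\le L\,(u(\delta)+\kappa u(\delta)^p)$. Hence $u(\delta)\to\infty$. This proves (a).

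### 3.3. Asymmetric solutions

Let $v(t;s)$ solve $v''=v+\kappa v^p$ with $v(0)=s>0$ and $v'(0)=0$. By (C), $v$ increases with $s$. So if $v(\cdot\,;s)$ exists on $[0,\delta]$, the same holds for all smaller $s$. For such $(\delta,s)$, define the continuous function

$$h(\delta,s)=(1+\kappa)\Bigl(\frac{v(\delta;s)}s\Bigr)^p\,\partial_sv(\delta;s)-\kappa-s^{1-p}.$$

Note that $h(0,s)=1-s^{1-p}$.

**Lemma 6.** *The function $h$ is strictly increasing in $s$. If $(\alpha,u)\in S$ and $u(0)<u(L)$, then $u$ has negative energy and*

$$h(\delta,u(0))<0<h(\delta,u(L)). \tag{4}$$

*Proof.* The functions $v/s$ and $\partial_sv$ solve $z''=qz$, $z(0)=1$, $z'(0)=0$, with $q=1+\kappa v^{p-1}$ and $q=1+\kappa pv^{p-1}$ respectively. Both coefficients increase with $s$. By (C), both functions are positive and nondecreasing in $s$. So $h$ is strictly increasing.

Put $e(s)=E(v(\delta;s),v'(\delta;s))$. The first integral of the equation for $v$ gives

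$$e(s)=\tfrac2{p+1}\bigl[(1+\kappa)v(\delta;s)^{p+1}-\kappa s^{p+1}\bigr]-s^2 .$$

Thus $e(0+)=0$ and $e'(s)=2s^ph(\delta,s)$. Both $e(u(0))$ and $e(u(L))$ equal the energy of $u$, so Rolle's theorem gives (4). In particular, $e$ decreases on $(0,u(0)]$, and so $e(u(0))<0$. ∎

By uniqueness for the Cauchy problem, a solution is symmetric exactly when $u(0)=u(L)$. So every solution outside $\Sigma_1$ has negative energy. By (a) and Lemma 3,

$$S\cap\{\alpha\le\bar\alpha\}\ \text{ is compact for every }\bar\alpha<1/2. \tag{5}$$

For each $\alpha\in[0,1/2)$, the analytic function $F(\alpha,\cdot)$ therefore has a compact, hence finite, zero set. So (G) applies to $S\cap\{\alpha>0\}$. Finiteness also shows that a maximum point of $\alpha$ on $\Sigma_N$ is a strict local maximum, which completes (b).

**Proof of (e).** Differentiating $U_s'(jT(s))=0$ and using Lemma 1, we get

$$\partial_sF(0,s_j^\pm)=-j\,T'(s_j^\pm)\,(u_j^\pm)''(L)\ne0. \tag{6}$$

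Also $\partial_sF(0,1)=-\sqrt{p-1}\,\sin(\pi L/T_0)$, which is nonzero if $\lambda\neq\lambda_{n+1}$. The implicit function theorem and (5) now give (e).

**Proof of (c).** Fix $N\le m$, so that $2N-1\le n$. Let

$$Y=\{(\alpha,u)\in S_N:u(0)<u(L)\}.$$

This set is open in $S$, and its closure is compact by Lemmas 3 and 6. By (3), its only point with $\alpha=0$ is $P=(0,u_{2N-1}^-)$. Its boundary points in $S$ lie on $\Sigma_N$, and by (4) they satisfy $h(\delta,u(0))=0$.

*No boundary point has $\alpha=0$.* At such a point $h=0$ would force $u\equiv1$. Then $N=k+1$, and so $n=2k+1$. Consider the value at $L/2$ of the solution shot from $(s,0)$. At $(\alpha,s)=(0,1)$, its $s$-derivative is $\cos(\pi L/(2T_0))$, which is nonzero because $2k+1<L/T_0\le2k+2$. So a solution near $(0,1)$ is determined by $\alpha$ and $u(L/2)$, and hence equals its mirror image. Thus $(0,1)\notin\overline Y$, as required.

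*Construction of the arcs.* By (6) and (G), the compact set $\overline Y$ has a neighbourhood in $S$ that is a finite graph. In this graph $P$ has degree one, and every other vertex in $\overline Y$ has even degree.

Walk from $P$ without repeating an edge. By parity, the walk cannot get stuck in $Y$, so it reaches the boundary of $Y$. Stop it there and erase loops. This gives an arc $A_N$ from $P$ to a point of $\Sigma_N$ with $\alpha=\beta_N>0$. Apart from that point, $A_N$ lies in $Y$. Its mirror image is the second arc.

*Ordering.* By Lemma 6, the map $(\alpha,u)\mapsto(\alpha,h(\alpha L,u(0)))$ is continuous and injective on $S$. It sends the $A_N$ to disjoint arcs in the quadrant $\{\alpha\ge0,\ h\le0\}$, which meet the boundary of the quadrant only at their ends. The $N$th arc joins

$$\bigl(0,\ 1-(s_{2N-1}^-)^{1-p}\bigr)\quad\text{to}\quad(\beta_N,0).$$

The starting points move towards the corner as $N$ increases. By the Jordan curve theorem, so do the endpoints. Hence $\beta_1>\dots>\beta_m$, which proves (c).

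**The components, and proof of (d).** The symmetric points of $S_N\cap\{\alpha=0\}$ lie on $\Sigma_N$. By (3), the only other points are $u^\pm_{2N-1}$, present when $N\le m$, and (c) joins them to $\Sigma_N$. So exactly one component of $S_N$ meets $\{\alpha=0\}$.

Finally, apply the intermediate value theorem to $\alpha$ along each curve.

- The curve $\Sigma_1$ gives a solution for every $\alpha<1/2$.
- For $2\le j\le k+1$, the arc $\Sigma_j$ gives two solutions for every $\alpha<\gamma_j$.
- For $1\le j\le m$, the arc $A_j$ and its mirror image give two asymmetric solutions for every $\alpha<\beta_j$.

The $\beta_j$ decrease, and $\beta_j\le\gamma_j$ for $2\le j\le m$. So for $\alpha<\beta_N$, the sets $S_1,\dots,S_N$ contain at least $3+4(N-1)=4N-1$ solutions. If $n=2k\ge2$ and $\alpha<\min\{\beta_k,\gamma_{k+1}\}$, the arc $\Sigma_{k+1}$ adds two more, for a total of $4k+1$. ∎
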